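\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oL}{\overline{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
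\newcommand{\sT}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hA}{\widehat{A}}

\title{Galois subfields of tame $p$-algebras and rigidity of groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a tame division $p$-algebra over a Henselian field of characteristic $p$. We determine exactly which groups, with which inertia subgroups, are Galois groups of subfields of $D$. For semi-ramified $D$ this contains McKinnie's theorem on inertial Galois subfields together with its converse. In characteristic different from $p$ we prove a counterpart for semi-ramified algebras attached to $p$-groups of class two. We deduce that every noncyclic $p$-group of class at most two is rigid over every field of characteristic different from $p$, even if prime to $p$ extensions are allowed.
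\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $F$ be a Henselian field of characteristic $p$ and $D$ a semi-ramified $p$-algebra over $F$ with separable residue field. McKinnie proved in \cite{Mc2} (1.2.1) that if $D$ is not strongly degenerate, then each Galois subfield of $D$ is inertial. Its group is then an image of the abelian group $G=\gal(\oD/\oF)$. This extended a theorem of Saltman, \cite{Sa2} (3.2), and produced $G$-crossed products which are crossed products for no other group after any prime to $p$ extension. Mounirh and Wadsworth \cite{MW} obtained the same conclusion for normal subfields when only the residue field has characteristic $p$, under the stronger hypothesis of non-degeneracy. For arbitrary tame algebras, Hanke, Neftin and Wadsworth \cite{HNW} decide whether a Galois maximal subfield exists, but not which groups occur. We improve McKinnie's theorem in two directions.

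In section \ref{sec1} we drop both the degeneracy hypothesis and the hypothesis that $D$ is semi-ramified. Theorem \ref{tame} says that for every tame division $p$-algebra $D$, the Galois subfields of $D$ give exactly the normal graded subfields of the associated graded algebra. Moreover, each normal graded subfield comes from a Galois subfield with any prescribed group of the right order and the right quotient. For semi-ramified $D$ this becomes an explicit list of groups, Theorem \ref{list}. It shows that McKinnie's hypothesis is necessary as well as sufficient (Corollary \ref{converse}).

The second direction concerns nonabelian groups. A finite group $G$ is \emph{rigid over} a field $k$ if some division algebra whose center contains $k$ is a crossed product for $G$ and for no other group. Noncyclic abelian groups are rigid by work of Amitsur, Saltman and Tignol (\cite{Am}, \cite{Sa2}, \cite{TA}). Brussel showed that two metacyclic groups, of orders $p^3$ and $p^4$, are rigid over $\mathbb{Q}$ (\cite{Br1}, \cite{Br2}). His proofs use the absence of roots of unity, and section 2 of the survey \cite{ABGV} leaves open whether this is needed. The main result of section \ref{sec3}, Theorem \ref{rigid}, states that \emph{every} noncyclic $p$-group $G$ of nilpotency class at most two is rigid over every field of characteristic different from $p$. In fact the generic $G$-crossed product acquires no other group after any prime to $p$ extension. This classifies the rigid $p$-groups of class at most two over such fields when they contain the $p$-th roots of unity (Corollary \ref{classification}). On a logarithmic scale, these groups are as numerous as all $p$-groups (Example \ref{count}).

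The tool for Theorem \ref{rigid} is developed in section \ref{sec2}. To each abelian extension $W$ of $G/[G,G]$ by the dual of $[G,G]$ we attach a semi-ramified algebra which is a crossed product for both $G$ and $W$. Theorem \ref{ramified} describes its Galois subfields. For abelian $G$ it says that they are all inertial, which is McKinnie's conclusion in the remaining characteristics. We then compare the answers for different $W$, using Amitsur's technique \cite{Am}. The passage to power series follows \cite{AS} and \cite{Mc2}, and the study of tame subfields through leading terms of Kummer generators follows \cite{TA} and \cite{MS}.

One would like to know that every noncyclic $p$-group is rigid over every field. We do not prove this. Our argument realizes $[G,G]$ as a central tame inertia group, so it does not reach groups of class three or more, nor nonabelian groups in characteristic $p$.

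\subsection{Definitions and notations}
Throughout, $p$ is a prime, valuations are nontrivial, and subfields of a division algebra contain its center. A {\bf prime to $p$ extension} is a finite extension of degree prime to $p$. For a valued division ring $D$ we write $\Gamma_D$, $\oD$ and $\gr D$ for the value group, the residue ring and the associated graded ring. The image in $\gr D$ of $a\in D$ is $a'$.

Let $F$ be Henselian and $D$ a central division algebra over $F$. It is {\bf tame} if it is split by a tamely ramified extension. Then $D$ and its subfields are defectless, and $\gr D$ has center $\gr F$. We call $D$ {\bf semi-ramified} if $\oD$ is a field and $[\oD:\oF]=|\Gamma_D:\Gamma_F|=\deg D$. If in addition $\oD/\oF$ is separable, then $D$ is tame and conjugation induces a surjection $\theta_D:\Gamma_D\to\gal(\oD/\oF)$ with kernel $\Gamma_F$ (\cite{JW}). When this Galois group is a noncyclic $p$-group, $D$ is {\bf strongly degenerate} if $\gr D$ has a nonzero homogeneous element of degree outside $\Gamma_F$ whose $p$-th power is central. This agrees with the definition by matrices, by \cite{Mc1} Theorem 2.2.

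We use the following facts about a Henselian field $F$.
\begin{enumerate}
\item[(F1)] If $D$ is tame and $L/F$ is finite, then $D\otimes_FL$ and $\gr D\otimes_{\gr F}\gr L$ have the same index (\cite{HW2} 5.3 and 5.7). So a defectless extension $L/F$ embeds in $D$ whenever $\gr L$ embeds in $\gr D$ over $\gr F$.
\item[(F2)] If $L/F$ is finite and normal, then so is $\gr L/\gr F$. A finite normal graded extension $\sL$ of $\gr F$ has the form $\sT\otimes_{\gr F}\sP$, with $\sT$ tame and Galois and $\sP$ purely inseparable (\cite{MW} 1.4 and 1.5). If $\chara\oF=p$ and the degree is a power of $p$, then $\sT=\sT_0\otimes_{\oF}\gr F$. Hence $\aut(\sL/\gr F)=\gal(\sT_0/\oF)=\aut(\sL_0/\oF)$.
\item[(F3)] Let $L/F$ be Galois with group $H$ and inertia group $I$. Then $H/I=\aut(\oL/\oF)$. Suppose that $|H|$ is prime to $\chara\oF$ and $\oF$ contains the $|H|$-th roots of unity. Then $L/F$ is defectless, $\oL/\oF$ is Galois, $I$ is central in $H$, and $(h,v(l))\mapsto\overline{h(l)/l}$ is a perfect pairing of $I$ with $\Gamma_L/\Gamma_F$ (\cite{Ef} Chapter 16).
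\end{enumerate}

\section{Galois subfields in tame $p$-algebras}\label{sec1}
In this section we lift normal graded fields to Galois extensions with a prescribed group, and we use this to prove Theorem \ref{tame}.

\subsection{Lifting normal graded fields}
All graded fields of algebraic extensions are taken inside the graded field of a fixed algebraic closure.

\begin{lemma}\label{close}
Let $F$ be Henselian and $M=F(x)$ a defectless extension of degree $d$. If $z$ has degree at most $d$ over $F$ and $v(z-x)$ is large enough, then $[F(z):F]=d$ and $\gr F(z)=\gr M$.
\end{lemma}
\begin{proof}
Choose polynomials $g_1,\ldots,g_d$ over $F$ such that the $g_i(x)'$ form a basis of $\gr M$ over $\gr F$. If $v(z-x)$ is large, then $g_i(z)'=g_i(x)'$ for all $i$. So $\gr M\subseteq\gr F(z)$, and the latter has degree at most $[F(z):F]\leq d$.
\end{proof}

The next proposition is modeled on Saltman's theorem \cite{Sa1} that a cyclic $p$-algebra is a crossed product for every group of the right order. As there, a $p$-th root is replaced by the root of an Artin--Schreier equation.

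\begin{proposition}\label{lift}
Let $F$ be Henselian of characteristic $p$, and let $\sL$ be a normal graded extension of $\gr F$ of $p$-power degree. Let $H$ be a group of order $[\sL:\gr F]$ and $\pi:H\to\aut(\sL/\gr F)$ a surjection. Then there is a Galois extension $L/F$ with group $H$ and a $\gr F$-isomorphism $\gr L\cong\sL$ under which $H$ acts through $\pi$.
\end{proposition}
\begin{proof}
Write $\sL=\sT\otimes\sP$ as in (F2). We use induction on $|\ker\pi|=[\sP:\gr F]$. If this is $1$, take the inertial lift of $\sT_0$.

Otherwise choose a central subgroup $C$ of $H$ of order $p$ inside $\ker\pi$. Choose a homogeneous $\xi\in\sP$, not in $\gr F$, with $\xi^p=a'$ for some $a\in F$. Let $P=F(x)$ with $x^p=a$. Then $[P:F]=p$ and $\gr P=\gr F[x']\cong\gr F[\xi]$. So $\sL$ is a normal extension of $\gr P$, with the same automorphism group as over $\gr F$. By induction there is a Galois extension $M/P$ with group $H/C$ and an equivariant isomorphism $\gr M\cong\sL$. As $P/F$ is purely inseparable, $M=L_1(x)$, where $L_1/F$ is Galois with group $H/C$. Since $[M:F]=|H|=[\gr M:\gr F]$, the extension $M/L_1$ is defectless of degree $p$.

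The additive group of $L_1$ is a cohomologically trivial $H/C$-module. So the cocycle with values in $\mathbb{F}_p$ defining $H$ is the coboundary of a cochain $(d_h)$ with values in $L_1$, and $d_h^p-d_h=h(b)-b$ for some $b\in L_1$. For every $f\in F$, the substitutions $Y\mapsto Y+d_h$ make
\[L_1[Y]/(Y^p-Y-b-f)\]
an $H$-Galois algebra over $F$ which extends $L_1$. Take $f=a/c^p$ with $c\in F^*$, let $y$ be a root of this polynomial, and set $z=cy$. Then
\[z^p-c^{p-1}z=a+c^pb,\qquad\text{that is,}\qquad (z-x)^p=c^{p-1}z+c^pb.\]
For large $v(c)$ the first equation gives $v(z)=v(x)$. The second then shows that $v(z-x)$ can be made as large as we wish. By Lemma \ref{close}, $L=L_1(z)$ has degree $p$ over $L_1$ and $\gr L=\gr M$. Thus $L/F$ is Galois with group $H$. An automorphism of $\gr M$ is determined by its restriction to $\gr L_1$, because $\gr M$ is purely inseparable over $\gr L_1$. So $H$ acts on $\gr L$ through $\pi$.
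\end{proof}

\subsection{The groups that occur}
\begin{theorem}\label{tame}
Let $F$ be Henselian with $\chara\oF=p$, and let $D$ be a tame central division algebra over $F$ of $p$-power degree. For a finite $p$-group $H$ with a normal subgroup $I$, consider the following conditions.
\begin{enumerate}
\item[(1)] $D$ has a subfield $L$ which is Galois over $F$ with group $H$ and inertia group $I$.
\item[(2)] $\gr D$ has a graded subfield $\sL$ which is normal of degree $|H|$ over $\gr F$, with $\aut(\sL/\gr F)\cong H/I$.
\end{enumerate}
Then (1) implies (2), with $\sL=\gr L$. If $\chara F=p$, then (2) implies (1), and $L$ can be chosen with $\gr L\cong\sL$.
\end{theorem}
\begin{proof}
A subfield $L$ as in (1) is defectless, so $\gr L$ satisfies (2) by (F2) and (F3). Conversely, given $\sL$, apply Proposition \ref{lift} to a surjection $H\to\aut(\sL/\gr F)$ with kernel $I$. The resulting field $L$ is defectless and has inertia group $I$. It embeds in $D$ by (F1).
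\end{proof}

For the rest of this section $D$ is semi-ramified of $p$-power degree with separable residue field, and $G=\gal(\oD/\oF)$.

\begin{definition}
A subgroup $\Lambda\leq G$ is {\bf radical} if $\gr D$ has a graded subfield $\sP\supseteq\gr F$ with $\sP_0=\oF$ and $\theta_D(\Gamma_{\sP})=\Lambda$.
\end{definition}

If $\sigma_1,\ldots,\sigma_s$ is a basis of $\Lambda$, this says that there are commuting nonzero homogeneous elements $\xi_i$ which induce $\sigma_i$ on $\oD$ and satisfy $\xi_i^{|\sigma_i|}\in\gr F$. Subgroups of radical subgroups are radical. For noncyclic $G$, the algebra $D$ is strongly degenerate exactly when some nontrivial subgroup is radical.

\begin{theorem}\label{list}
Assume $\chara F=p$. A group $H$ is the Galois group of a subfield of $D$, with inertia group $I$, if and only if there are subgroups $\Lambda\leq B\leq G$ such that
\[\Lambda\text{ is radical},\qquad |I|=|\Lambda|,\qquad H/I\cong G/B.\]
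These conditions are necessary already when $\chara\oF=p$. In particular, when $\chara F=p$, the algebra $D$ is an $H$-crossed product if and only if $|H|=|G|$ and $H$ maps onto $G/\Lambda$ for some radical $\Lambda$.
\end{theorem}
\begin{proof}
Let $\sL=\sT\otimes\sP$ be a normal graded subfield of $\gr D$. The field $\sP_0\subseteq\oD$ is both separable and purely inseparable over $\oF$, so it equals $\oF$. Thus $\Lambda=\theta_D(\Gamma_{\sP})$ is radical and has order $[\sP:\gr F]$. Write $\sT_0=\oD{}^B$. Since $\sT_0$ commutes with $\sP$, we have $\Lambda\leq B$. So $\sL$ has degree $|G/B|\,|\Lambda|$ and automorphism group $G/B$.

Conversely, let $\Lambda\leq B$, with $\Lambda$ radical and $\sP$ as in the definition. Then $\sP$ is totally ramified of $p$-power degree, hence purely inseparable, and it commutes with $\oD{}^B$. So $\oD{}^B\otimes_{\oF}\sP$ is a normal graded subfield of degree $|G/B|\,|\Lambda|$ with automorphism group $G/B$. Now apply Theorem \ref{tame}. For the last statement, note that $|H|=|G|$ forces $B=\Lambda$.
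\end{proof}

\begin{corollary}\label{converse}
Assume $\chara F=p$ and $G$ is noncyclic. The following are equivalent.
\begin{enumerate}
\item[(1)] $D$ is not strongly degenerate.
\item[(2)] Every Galois subfield of $D$ is inertial.
\item[(3)] The group of every Galois subfield of $D$ is an image of $G$.
\item[(4)] $D$ is a crossed product only for $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) holds, then $\Lambda=1$ in Theorem \ref{list}, and (2) follows. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. If (1) fails, some $\Lambda$ of order $p$ is radical, and $G/\Lambda\neq1$. By Theorem \ref{list}, $D$ is a crossed product for $G/\Lambda\times\Z/p$ and also for a nonsplit abelian extension of $G/\Lambda$ by $\Z/p$. These groups have different ranks, so (4) fails.
\end{proof}

\begin{remark}
The implication (1)$\Rightarrow$(2) is the main theorem of \cite{Mc2}. The hypothesis $\chara F=p$ cannot be removed from the existence part of Theorem \ref{list}. For a division algebra of degree $p^3$ over $\mathbb{Q}_p$ the whole group $G$ is radical, but for odd $p$ the group $(\Z/p)^3$ is not a Galois group over $\mathbb{Q}_p$.
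\end{remark}

\section{Galois subfields in characteristic different from $p$}\label{sec2}
Throughout this section $k$ is an algebraically closed field with $\chara k\neq p$, and $G$ is a noncyclic $p$-group of class at most two and order $n$. Set $A=[G,G]$ and $Q=G/A$. Then $A$ is central and $Q$ is noncyclic. For an abelian $p$-group $X$ write $\widehat X=\Hom(X,k^*)$. We fix an extension of abelian groups
\[1\longrightarrow\hA\longrightarrow W\longrightarrow Q\longrightarrow1\]
and put $\Sigma=G\times_QW$. A bar over an element or subgroup of $G$ or $W$ denotes its image in $Q$.

\subsection{An algebra with two crossed product structures}
Choose a set-theoretic section $s:Q\to W$. For $\chi\in\widehat W$ define $a_\chi\in A$ by $\psi(a_\chi)=\chi(\psi)$ for all $\psi\in\hA$. Let $U$ be the vector space with basis $(e_x)_{x\in G}$, and let $\widehat W$ act on $U$ by
\[m_\chi(e_x)=\chi(s(\bar x))\,e_{xa_\chi}.\]
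For $q\in Q$, call the span of the $e_x$ with $\bar x=q$ the $q$-th \emph{block}. On this block the eigenvalues of $m_\chi$ are the $\chi(s(q)\psi)$ with $\psi\in\hA$. Hence $U$ is a direct sum of lines $U^u$, $u\in W$, with $m_\chi$ acting on $U^u$ by $\chi(u)$. In particular $\widehat W$ embeds in $\mathrm{PGL}(U)$. Let $Z$ be its image.

Let $S\subseteq\mathrm{PGL}(U)$ consist of the classes which centralize $Z$ and are represented by a map $\sigma:e_x\mapsto c(x)e_{gx}$, with $g\in G$ and $c:G\to k^*$. For such a $\sigma$ there is a unique $w\in W$ with $m_\chi\sigma=\chi(w)\sigma m_\chi$ for all $\chi$. Then $\sigma(U^u)=U^{wu}$, and so $\bar w=\bar g$. Written out, the commutation rule is
\begin{equation}\label{rule}
c(xa)=\psi_{\bar x}(a)\,c(x)\quad(a\in A),\qquad\text{where }\psi_q=s(\bar gq)s(q)^{-1}w^{-1}\in\hA.
\end{equation}
For each $(g,w)\in\Sigma$ this has a solution $c$, unique up to a function on $Q$. We get an exact sequence
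\[1\longrightarrow T\longrightarrow S\longrightarrow\Sigma\longrightarrow1,\]
where $T=(k^*)^Q/k^*$ is the torus acting by a scalar on each block. The characters of $T$ are the sums $\sum n_qq$ with $\sum n_q=0$, and $S$ acts on them through translation by $Q$. The group $Z$ is central in $S$, it maps onto $A\times1\subseteq\Sigma$, and its subgroup $\widehat Q$ lies in $T$. For $P\leq W$ let $S_P$ be the preimage of $P$ in $S$. Thus the kernel of $S\to W$ is $S_1=TZ$.

\begin{lemma}\label{characters}
Let $P\leq W$ and let $\xi$ be a character of $S_P$.
\begin{enumerate}
\item[(1)] The restriction of $\xi$ to $\widehat Q$, viewed as an element of $Q$, is a $|\overline P|$-th power.
\item[(2)] For every $\psi\in\hA$, the character $\xi$ extends to $S_{P\langle\psi\rangle}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction $\xi|_T=\sum n_qq$ is fixed by $\overline P$, so $n_q$ is constant on the cosets of $\overline P$. Let $q_i$ be coset representatives and $n_i=n_{q_i}$. Then $\sum n_i=0$. The element in (1) is
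\[\prod_qq^{n_q}=\prod_i\Bigl(q_i^{|\overline P|}\prod_{r\in\overline P}r\Bigr)^{n_i}=\Bigl(\prod_iq_i^{n_i}\Bigr)^{|\overline P|}.\]

For (2), take $\tau\in S$ over $(1,\psi)$. By \eqref{rule}, $\tau$ is diagonal with entries $c(x)$ satisfying $c(xa)=\psi(a)^{-1}c(x)$. Let $\sigma\in S_P$ lie over $(g,w)$. Then $\sigma^{-1}\tau\sigma\tau^{-1}\in T$ has the entry $c(gx)/c(x)$ on the block $\bar x$. If $\bar g$ has order $o$, the product of these entries over a coset of $\langle\bar g\rangle$ telescopes to $c(g^ox)/c(x)=\psi(g^o)^{-1}$. As $g^o$ is central, this does not depend on the coset. So the product of the entries over a coset of $\overline P$ does not depend on the coset either. Since $\sum n_i=0$, the character $\xi$ kills $\sigma^{-1}\tau\sigma\tau^{-1}$. Thus $\xi$ is invariant under conjugation by $\tau$. Because $k^*$ is divisible, $\xi$ extends to $\langle S_P,\tau\rangle=S_{P\langle\psi\rangle}$.
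\end{proof}

The group $\mathrm{PGL}(U)$, and hence $S$, acts generically freely by conjugation on $V=\End(U)\oplus\End(U)$. Set
\[F_0=k(V)^S,\qquad\Delta=\bigl(k(V)\otimes\End(U)\bigr)^S.\]
By descent, $\Delta$ is central simple of degree $n$ over $F_0$. Let $K\subseteq\Delta$ consist of the elements which are diagonal in the basis $(e_x)$, and let $N\subseteq\Delta$ consist of those which preserve every line $U^u$. Right translation of the diagonal entries gives actions of $G$ on $K$ and of $W$ on $N$. Taking the entry at $1$ identifies $K$ and $N$ equivariantly with the fixed fields in $k(V)$ of the kernels of $S\to G$ and $S\to W$. So $K$ and $N$ are maximal subfields of $\Delta$, Galois with groups $G$ and $W$, and $N=k(V)^{S_1}$. The subfields $K^A$ and $N^{\hA}$ are equal, with the same action of $Q$, since both consist of the elements which are scalar on each block.

For $w\in W$ let $\Delta_w$ consist of the elements which map each $U^u$ into $U^{uw^{-1}}$. Then $\Delta=\bigoplus_w\Delta_w$ is the crossed product decomposition for $N$. That is, $\Delta_w$ is one-dimensional over $\Delta_1=N$, and its nonzero elements are units which induce $w$ on $N$. For $\psi\in\hA$ let $K_\psi$ be the $\psi$-eigenspace of $A$ in $K$. If $y\in K_\psi$, then $ym_\chi=\chi(\psi)m_\chi y$. Therefore
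\[K_\psi\subseteq\Delta_\psi.\]

By a {\bf semi-invariant} we mean a nonzero $\kappa\in k(V)$ on which $S_1$ acts by a character. The restriction of this character to $Z\cong\widehat W$ is an element $\omega(\kappa)\in W$. Since $Z$ is central, $\omega(\sigma\kappa)=\omega(\kappa)$ for all $\sigma\in S$.

\begin{lemma}\label{entry}
Let $w\in W$ have order $e$, let $\sigma\in S$ lie over $w$, and let $0\neq z\in\Delta_w$. Then $z^e=\prod_{i=0}^{e-1}\sigma^i\kappa$ for a semi-invariant $\kappa$ with $\omega(\kappa)=w$.
\end{lemma}
\begin{proof}
Choose basis vectors $f_u\in U^u$ and write $zf_u=\kappa_uf_{uw^{-1}}$ with $\kappa_u\in k(V)$. The invariance of $z$ under $S$ shows that each $\kappa_u$ is a semi-invariant with $\omega(\kappa_u)=w$, and that $\kappa_{wu}$ is a constant multiple of $\sigma\kappa_u$. The entry of $z^e$ at $1$ is $\prod_{i=0}^{e-1}\kappa_{w^i}$. So a suitable constant multiple of $\kappa_1$ will do.
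\end{proof}

\subsection{Norms which are stable modulo powers}
Let $E_0/F_0$ be a prime to $p$ extension of degree $d$. Then $N'=N\otimes_{F_0}E_0$ is a field, Galois over $E_0$ with group $W$. Let $e$ be a power of $p$. Call $f\in N'^*$ {\bf $e$-stable} if there are $\eta_u\in N'^*$ with $u(f)/f=\eta_u^e$ for all $u\in W$. In that case
\[(u,u')\longmapsto\eta_u\,u(\eta_{u'})/\eta_{uu'}\]
is a cocycle with values in $\mu_e$. Its class $\delta(f)\in H^2(W,\mu_e)$ depends only on $f$. The map $\delta$ is multiplicative and is trivial on $E_0^*N'^{*e}$. The norm $\Nm:N'\to N$ preserves $e$-stability, and $\delta(\Nm f)=\delta(f)^d$.

For example, let $w\in\hA$ have order $e$ and let $0\neq y\in K_w$. For $u\in W$ choose $g_u\in G$ with $\bar g_u=\bar u$. As $A$ is central, $\eta_u=g_u(y)/y$ lies in $K^A\subseteq N$. So $y^e$ is $e$-stable, and
\begin{equation}\label{classG}
\delta(y^e)\text{ is represented by }(u,u')\longmapsto w(g_ug_{u'}g_{uu'}^{-1}).
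\end{equation}

The following computation with divisors is the key step.

\begin{lemma}\label{key}
Let $w\in W$ have order $e$, let $\sigma\in S$ lie over $w$, and let $\kappa$ be a semi-invariant. Suppose that $f=\prod_{i=0}^{e-1}\sigma^i\kappa$ is an $e$-stable element of $N$.
\begin{enumerate}
\item[(1)] If $\bar w^p=1$, then $\omega(\kappa)\in\hA$.
\item[(2)] If $w\in\hA$ and $\omega(\kappa)=1$, then $f\in F_0^*N^{*e}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of $S_1$-orbits of $T$-stable irreducible hypersurfaces in $V$. Each $\fp\in\mathcal P$ is a finite union of hypersurfaces. Let $b_\fp\in k[V]$ be its reduced equation, and for $X\subseteq\mathcal P$ finite put $b_X=\prod_{\fp\in X}b_\fp$. The $b_\fp$ are semi-invariants. Since $T$ is connected, every semi-invariant is, up to a constant, uniquely a product of integral powers of them. We ignore constant factors from now on.

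The group $W$ acts on $\mathcal P$. Let $\cO$ be an orbit. All its points have the same stabilizer $P$, and the same value $\omega_\cO=\omega(b_\fp)$. All $\langle w\rangle$-orbits $o\subseteq\cO$ have the same size $j=|P\langle w\rangle:P|$. Both $P$ and $j$ depend on $\cO$.

Write $\kappa=\prod b_\fp^{m_\fp}$ and $m_o=\sum_{\fp\in o}m_\fp$. The exponent of $b_\fp$ in $f$ is $(e/j)m_o$ for $\fp\in o$. Since $f$ is $e$-stable, these exponents are constant modulo $e$ on each $\cO$. Hence $m_o=m_\cO+jr_o$ for integers $m_\cO$ and $r_o$, almost all zero. Put $\nu=\prod_ob_o^{r_o}$. Each $\cO$ contains $|\cO|/j$ orbits $o$, so
\begin{equation}\label{decomp}
f=\nu^e\prod_\cO b_\cO^{(e/j)m_\cO},\qquad
\omega(\kappa)=\omega(\nu)\prod_\cO\omega_\cO^{\,m_\cO|\cO|/j}.
\end{equation}

(1) The group $S$ acts on $b_\cO$ by a character. Its restriction to $T$ is fixed by $Q$, and is therefore trivial. As $f$ is $T$-invariant, so is $\nu^e$. Hence so is $\nu$, because $T$ is connected. Since $\widehat Q\subseteq T$, the image of $\omega(\nu)$ in $Q$ is trivial.

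Next, $S_P$ acts on $b_\fp$ by a character for $\fp\in\cO$. By Lemma \ref{characters}(1), the image of $\omega_\cO$ in $Q$ is a $|\overline P|$-th power. The number $|\cO|/j=|W:P\langle w\rangle|$ is divisible by $|Q:\overline P\langle\bar w\rangle|$. Since $\bar w^p=1$, the product $|\overline P|\cdot|Q:\overline P\langle\bar w\rangle|$ is divisible by $|Q|/p$, and this kills the noncyclic group $Q$. So by \eqref{decomp}, $\omega(\kappa)$ has trivial image in $Q$.

(2) Fix $\cO$ and $\fp\in\cO$. By Lemma \ref{characters}(2), the character of $S_P$ on $b_\fp$ extends to $S_{P\langle w\rangle}$. This group acts generically freely on $V$. By Hilbert's Theorem 90, it acts on some nonzero $\lambda\in k(V)$ by the extended character. Then $b_\fp/\lambda\in N^P$. Its norm $f_\cO\in F_0^*$ satisfies
\[b_\cO=f_\cO\,\lambda_\cO^j,\]
where $\lambda_\cO$ is the product of the $|\cO|/j$ translates of $\lambda$ by coset representatives of $S_{P\langle w\rangle}$ in $S$. In particular $\lambda_\cO$ is a semi-invariant with $\omega(\lambda_\cO)=\omega_\cO^{|\cO|/j}$. Put $\nu_1=\nu\prod_\cO\lambda_\cO^{m_\cO}$. By \eqref{decomp},
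\[f\in F_0^*\,\nu_1^e\qquad\text{and}\qquad\omega(\nu_1)=\omega(\kappa)=1.\]
The first relation shows that $\nu_1^e$, and so $\nu_1$, is $T$-invariant. The second says that $\nu_1$ is $Z$-invariant. Thus $\nu_1\in k(V)^{TZ}=N$.
\end{proof}

\begin{proposition}\label{stable}
Let $w\in W$ have order $e$, and let $x$ be a nonzero element of $\Delta_w\otimes_{F_0}E_0$ such that $x^e$ is $e$-stable.
\begin{enumerate}
\item[(1)] If $\bar w^p=1$, then $w\in\hA$.
\item[(2)] If $w\in\hA$ and $0\neq y\in K_w$, then $\delta(x^e)=\delta(y^e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma\in S$ lie over $w$. Write $x=\lambda z$ with $\lambda\in N'$ and $z\in\Delta_w$. Then $x^e=z^e\prod_{i=0}^{e-1}w^i(\lambda)$. With $\kappa$ as in Lemma \ref{entry}, we get
\[\Nm(x^e)=\prod_{i=0}^{e-1}\sigma^i\bigl(\kappa^d\Nm\lambda\bigr),\qquad\omega\bigl(\kappa^d\Nm\lambda\bigr)=w^d.\]
If $\bar w^p=1$, Lemma \ref{key}(1) gives $w^d\in\hA$. This proves (1), as $d$ is prime to $p$.

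For (2) take $z=y$. Then $f=x^e/y^e$ is $e$-stable, and $\Nm f=\prod_i\sigma^i(\Nm\lambda)$. Lemma \ref{key}(2) gives $\delta(f)^d=\delta(\Nm f)=1$, and so $\delta(f)=1$.
\end{proof}

\subsection{Ramified subfields}
Let $C=\bigoplus_{x\in X}C_x$ be a ring graded by a finite abelian group $X$. Let $\Gamma$ be a nonzero totally ordered abelian group with a surjection $\gamma\mapsto[\gamma]$ onto $X$. We write $C((\Gamma))$ for the ring of series $\sum c_\gamma t^\gamma$ with well-ordered support and $c_\gamma\in C_{[\gamma]}$, where the $t^\gamma$ commute with $C$. If the nonzero homogeneous elements of $C$ are units, this is a valued division ring.

Apply this to $\Delta$ and a surjection $\Gamma\to W$ with kernel $\Gamma_0$. Then
\[D=\Delta((\Gamma))\]
is a division algebra of degree $n$ over the Henselian field $F=F_0((\Gamma_0))$. It is semi-ramified with residue field $N$, and $\theta_D$ is the given map $\Gamma\to W$. It is also a $G$-crossed product. Indeed $K=\bigoplus K_\psi$ is a graded subring of $\Delta$, and $G$ preserves each $K_\psi$. So $G$ acts on the maximal subfield $K((\Gamma))$, with fixed field $F$.

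Let $E/F$ be a prime to $p$ extension and $E_0=\overline E$. Both $[E_0:F_0]$ and $|\Gamma_E:\Gamma_F|$ are prime to $p$. The natural map $\gr D\otimes_{\gr F}\gr E\to\gr D_E$ is injective because its source is graded simple, and it is then bijective by dimension count. So $D_E$ is semi-ramified with residue field $N'=N\otimes E_0$ and value group $\Gamma+\Gamma_E$. For $\gamma\in\Gamma$, the component of $\gr D_E$ of degree $\gamma$ is $(\Delta_{[\gamma]}\otimes E_0)t^\gamma$.

\begin{theorem}\label{ramified}
Let $L$ be a subfield of $D_E$, Galois over $E$ with group $H$ and inertia group $I$. Put $B=\theta_{D_E}(\Gamma_L)\leq W$.
\begin{enumerate}
\item[(1)] $B\subseteq\hA$. In particular, if $G$ is abelian then $L$ is inertial over $E$.
\item[(2)] Suppose that $L$ is maximal. Then $\oL=N'^B$, so that $H/I=W/B$. There is a surjective homomorphism $\rho:G\times_QW\to H$ which lifts the projection onto $W/B$. It maps $A$ onto $I$, with kernel $B^\perp=\bigcap_{w\in B}\ker w$.
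\end{enumerate}
\end{theorem}
\begin{proof}
By (F3), $I$ is central and we may identify $I$ with $\widehat B$. Restriction from $N'$ to $\oL$ gives a map $W\to H/I$. For $u\in W$ choose $h_u\in H$ over the image of $u$.

Let $w\in B$ have order $e$. Choose $l\in L^*$ with $h(l)=h(w)\,l$ for all $h\in I$. Then $\theta_{D_E}(v(l))=w$. After multiplying $l$ by an element of $E^*$, we may assume that $l'=xt^\gamma$, with $[\gamma]=w$ and $x\in\Delta_w\otimes E_0$. Now $t^{e\gamma}\in F$, and $l^e/t^{e\gamma}$ is a unit of $L$ with residue $x^e$. Let $\eta_u\in\oL$ be the residue of $h_u(l)/l$. Then $u(x^e)/x^e=\eta_u^e$. So $x^e$ is $e$-stable, and
\begin{equation}\label{classH}
\delta(x^e)\text{ is represented by }(u,u')\longmapsto(h_uh_{u'}h_{uu'}^{-1})(w).
\end{equation}
If $B\not\subseteq\hA$, then $B$ contains an element $w$ such that $\bar w$ has order $p$. This contradicts Proposition \ref{stable}(1), and (1) is proved.

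Let $L$ be maximal. As $\gr L$ is commutative, $\oL\subseteq N'^B$. Both fields have degree $n/|B|$ over $E_0$, so they are equal. Let $r:A\to I=\widehat B$ be dual to the inclusion $B\subseteq\hA$. It is surjective with kernel $B^\perp$. Write $B$ as a direct product of cyclic groups $\langle w_i\rangle$ of orders $e_i$. Evaluation at the $w_i$ identifies $I$ with $\prod\mu_{e_i}$. Apply Proposition \ref{stable}(2) to each $w_i$. By \eqref{classG} and \eqref{classH}, the cocycles
\[h_uh_{u'}h_{uu'}^{-1}\qquad\text{and}\qquad r(g_ug_{u'}g_{uu'}^{-1})\]
have the same class in $H^2(W,I)$. After multiplying the $h_u$ by elements of $I$, they are equal. Then $\rho(ag_u,u)=r(a)h_u$ defines a homomorphism with the stated properties.
\end{proof}

\begin{remark}
If $G$ is nonabelian, then $D$ contains the ramified Galois subfield $K((\Gamma))$. Nevertheless $D$ is not strongly degenerate, so the main theorem of \cite{Mc2} fails in residue characteristic different from $p$. Indeed, suppose that $xt^\gamma\neq0$ has central $p$-th power, with $w=[\gamma]\neq1$. Then $w$ has order $p$ and $x^p\in F_0$. By Proposition \ref{stable}, $w\in\hA$ and the class \eqref{classG} is trivial. But this class defines a central extension of $W$ with commutators $w([g,g'])$, and these are not all trivial.
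\end{remark}

\section{Rigidity of groups of class two}\label{sec3}
\subsection{Generic crossed products}
Let $k$ be a field and $G$ a finite group. We recall the generic $G$-crossed product (compare \cite{Sa3} Chapter 12 and \cite{Mc2} section 3.2). Let $I[G]$ be the augmentation ideal, and define the lattice $M$ by
\[0\longrightarrow M\longrightarrow\Z[G\times G]\longrightarrow I[G]\longrightarrow0,\qquad(g,h)\mapsto g-h.\]
The middle term is free for the diagonal action. Let $[c]\in H^2(G,M)$ be the image of the class of $g\mapsto g-1$ in $H^1(G,I[G])$. Let $k(M)$ be the field of fractions of the group algebra $k[M]$. The {\bf generic $G$-crossed product} over $k$ is
\[\cA_G=\bigl(k(M)/k(M)^G,\,G,\,c\bigr).\]
The following form of Amitsur's specialization argument is well known.

\begin{lemma}\label{versal}
Let $C$ be a $G$-crossed product with center $F\supseteq k$. The center of $\cA_G$ embeds over $k$ in a finitely generated purely transcendental extension $F'$ of $F$, in such a way that $\cA_G\otimes F'\cong C\otimes F'$ as $G$-crossed products. The same holds for $\cA_G$ with finitely many indeterminates adjoined to its center.
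\end{lemma}
\begin{proof}
Let $K$ be the Galois maximal subfield of $C$. Since $\Z[G\times G]$ is free, the map $\Hom_G(M,K^*)\to\Ext^1_G(I[G],K^*)=H^2(G,K^*)$ is onto. So some $G$-map $\phi:M\to K^*$ takes $[c]$ to the class of $C$. Let $G$ permute indeterminates $X_{g,h}$ diagonally. Then $m\mapsto\phi(m)X^m$ extends to a $G$-embedding $k(M)\to K(X)$. It still takes $[c]$ to the class of $C$, because $H^2(G,\Z[G\times G])=0$. The field $F'=K(X)^G$ is purely transcendental over $F$ by Galois descent for the $K$-span of the $X_{g,h}$. For the last statement, send the extra indeterminates to new ones.
\end{proof}

If $E/F$ is a prime to $p$ extension and $F'/F$ is any field extension, then some residue field of $E\otimes_FF'$ has degree prime to $p$ over $F'$. So if a division algebra of $p$-power degree is an $H$-crossed product after a prime to $p$ extension, the same is true of each of its scalar extensions which is a division algebra. We use this without further comment.

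\subsection{Rigidity in prime to $p$ extensions}
\begin{theorem}\label{rigid}
Let $G$ be a noncyclic finite $p$-group of nilpotency class at most two, and let $k$ be any field with $\chara k\neq p$. Then $\cA_G$ is a division algebra. If a prime to $p$ extension of $\cA_G$ is an $H$-crossed product, then $H\cong G$. In particular, $G$ is rigid over $k$.
\end{theorem}
\begin{proof}
Over the algebraic closure of $k$, section \ref{sec2} provides $G$-crossed product division algebras. So $\cA_G$ is a division algebra by Lemma \ref{versal}, and we may assume that $k$ is algebraically closed. We keep the notation $A$, $Q$, $n$ of section \ref{sec2}. Any $G$-crossed product $C$ with Galois maximal subfield $K$ is graded by $Q$, with
\[C_q=\{c\in C\mid c\kappa=q(\kappa)c\text{ for all }\kappa\in K^A\}.\]
Fix an ordered group $\Gamma_1\cong\Z^r$ with a surjection onto $Q$.

\emph{Step 1: one subfield, chosen before $W$.}
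The division algebra $\cA_G((\Gamma_1))$ is a $G$-crossed product. By Lemma \ref{versal} it becomes an $H$-crossed product after we adjoin finitely many indeterminates to its center and make a prime to $p$ extension. Let $\cB$ be obtained from $\cA_G$ by adjoining the same indeterminates, and let $\cK$ be its Galois maximal subfield. Then
\[\mathbb B=\cB((\Gamma_1))\]
is a further scalar extension. So there is a prime to $p$ extension $E_1$ of the center of $\mathbb B$, and a maximal subfield $L_1$ of $\mathbb B_{E_1}$ with $\gal(L_1/E_1)=H$. We fix $E_1$ and $L_1$. The relative value group of $\mathbb B_{E_1}$ is $Q$. Its residue algebra $\cB_1\otimes\overline{E}_1$ has degree $|A|$ over its center $\cK^A\otimes\overline{E}_1$.

\emph{Step 2: specialization.}
Let $W$ be any abelian extension of $Q$ by $\hA$, and let $D=\Delta((\Gamma))$ be an algebra attached to $W$ as in section \ref{sec2}, with center $F$. Replacing $\Gamma$ by $\Z^m\times\Gamma$ adjoins $m$ Laurent series variables to $F$. So by Lemma \ref{versal} we may assume that the center of $\cB$ embeds in $F$, with $\cB\otimes F\cong D$ as $G$-crossed products. The $Q$-grading of $D$ is the one induced by $W\to Q$, since $K^A=N^{\hA}$. Hence a scalar extension of $\mathbb B$ is isomorphic to
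\[D'=D((\Gamma_1))=\Delta((\Gamma_1\times_Q\Gamma)),\]
where $\Gamma_1\times_Q\Gamma$ is ordered lexicographically with $\Gamma_1$ dominant. This is again an algebra attached to $W$ as in section \ref{sec2}. Choose a composite $E$ of $E_1$ with the center of $D'$, of degree prime to $p$ over that center. Then $L=L_1\otimes_{E_1}E$ is a Galois maximal subfield of $D'_E$ with group $H$.

The valuation of $\mathbb B_{E_1}$ is obtained from that of $D'_E$ by projecting values to $\Gamma_1\otimes\mathbb Q$. On relative value groups this projection is the map $W\to Q$. So Theorem \ref{ramified}(1) gives $\Gamma_{L_1}=\Gamma_{E_1}$. As $\chara k\neq p$, the extension $L_1/E_1$ is inertial. Its residue field has degree $n=|A|\,|Q|$, so it is a maximal subfield of the residue algebra and contains the center $\cK^A\otimes\overline{E}_1$. By Hensel's lemma, $L_1$ contains a copy of $\cK^A\otimes E_1$. Restriction to this subfield is a surjection
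\[\pi:H\longrightarrow Q.\]
It depends only on $L_1$, and not on $W$.

In $L$ this subfield generates the inertial extension of $E$ with residue field $N'^{\hA}$. So Theorem \ref{ramified}(2) gives, for each $W$, a subgroup $B_W\leq\hA$ and a surjection
\[\rho_W:G\times_QW\longrightarrow H\]
such that $\pi\rho_W$ is the projection onto $Q$. The kernel of $\rho_W|_A$ is $B_W^\perp$, and $H/\rho_W(A)\cong W/B_W$ compatibly with the maps to $Q$.

\emph{Step 3: comparison.}
The commutator subgroup of $G\times_QW$ is $A$. Hence $\rho_W(A)=[H,H]$, and
\begin{equation}\label{abelianization}
H/[H,H]\cong W/B_W\quad\text{compatibly with the maps to }Q.
\end{equation}
The group $\ker\pi=\rho_W(A\times\hA)$ is central in $H$. So for $g,g'\in G$ we have $\rho_W([g,g'])=[h,h']$, where $h,h'\in H$ are any elements with $\pi(h)=\bar g$ and $\pi(h')=\bar g'$. The right side does not involve $W$. Therefore $\rho_W|_A$ is independent of $W$, and so is $B=B_W$.

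Taking $W=Q\times\hA$ in \eqref{abelianization}, we see that the surjection $H/[H,H]\to Q$ splits. Suppose that $B\neq\hA$. Then $\Ext(Q,\hA/B)\neq0$, and the map $\Ext(Q,\hA)\to\Ext(Q,\hA/B)$ is onto. So we can choose $W$ such that $W/B\to Q$ does not split. This contradicts \eqref{abelianization}.

Thus $B=\hA$, and $\rho_W$ is injective on $A$. For $W=Q\times\hA$ we have $G\times_QW=G\times\hA$. The restriction of $\rho_W$ to $G$ is injective on $A$ and induces the identity on $Q$. It is therefore injective, and it is an isomorphism because $|H|=n$.
\end{proof}

\begin{corollary}\label{classification}
Let $k$ be a field containing a primitive $p$-th root of unity. A $p$-group of class at most two is rigid over $k$ if and only if it is not cyclic of order at least $p^2$.
\end{corollary}
\begin{proof}
Noncyclic groups are covered by Theorem \ref{rigid}, and groups of order at most $p$ are trivially rigid. Consider a cyclic division algebra of degree $p^s$, $s\geq2$, generated by a cyclic maximal subfield $L$ and an element $z$ which induces a generator of its Galois group. The element $z^{p^{s-1}}$ has central $p$-th power and commutes with the subfield of $L$ of degree $p^{s-1}$. Together they generate a maximal subfield with group $\Z/p^{s-1}\times\Z/p$.
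\end{proof}

\subsection{Examples}
\begin{example}
Every extraspecial $p$-group is rigid over every field of characteristic different from $p$. This includes the dihedral and quaternion groups of order $8$. The two groups $C_{p^2}\rtimes C_p$ and, for odd $p$, $C_{p^3}\rtimes C_p$ treated in \cite{Br1} and \cite{Br2} also have class two. So their rigidity does not depend on the absence of roots of unity, and it persists after prime to $p$ extensions.
\end{example}

\begin{example}\label{count}
By Higman \cite{Hi} there are at least $p^{\frac{2}{27}s^2(s-6)}$ groups of order $p^s$ and class at most two. By Sims \cite{Si} there are $p^{\frac{2}{27}s^3+O(s^{8/3})}$ groups of order $p^s$ in all. So over any field of characteristic different from $p$, the number of rigid groups of order $p^s$ is also $p^{\frac{2}{27}s^3+O(s^{8/3})}$.
\end{example}

\end{document}
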